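# Rectification of operad algebras in arbitrary symmetric monoidal model categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haugseng proved that strict algebras over a flat, admissible, Σ-cofibrant operad model the algebras over the associated enriched ∞-operad. White and Yau removed admissibility when the base is cofibrantly generated. We prove the theorem for every Σ-cofibrant operad in every symmetric monoidal model category. We then replace Σ-cofibrancy by a necessary and sufficient condition on free algebras, for a class of operads that includes all dg operads over all commutative rings. For dg operads the condition reduces to a finite test on each complex of operations. For operads in graded vector spaces, rectification holds if and only if the symmetric group representations are projective.

## 1. Introduction

Throughout, $\mathbf V$ is a symmetric monoidal model category in the sense of [Ho]: it is closed, has functorial factorizations, and satisfies the pushout-product and unit axioms. Let $\gamma\colon\mathbf V\to\mathcal V$ be its ∞-categorical localization.

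Let $O$ be a symmetric operad in $\mathbf V$ with set of colours $S$, and let
$$F:\mathbf V^S\rightleftarrows \mathrm{Alg}_O(\mathbf V):U$$
be the free–forgetful adjunction. For a tuple of colours $c=(c_1,\dots,c_n)$, write $G_c\subseteq\Sigma_n$ for its stabilizer and $X^{\otimes c}=X_{c_1}\otimes\dots\otimes X_{c_n}$.

The operad $O$ determines a $\mathcal V$-enriched ∞-operad $\mathcal O$, with an ∞-category of algebras $\mathrm{Alg}_{\mathcal O}(\mathcal V)$ as defined in [Ha]. There is a comparison functor $\Phi\colon\mathrm{Alg}_O(\mathbf V)\to\mathrm{Alg}_{\mathcal O}(\mathcal V)$, constructed in §2. We say that $O$ **rectifies** if
$$\bar\Phi\colon \mathrm{Alg}_O(\mathbf V)[W^{-1}]\longrightarrow \mathrm{Alg}_{\mathcal O}(\mathcal V)$$
is an equivalence. Here we localize the category of all strict algebras at the colourwise weak equivalences.

### Previous results

An operad is *admissible* if the model structure of $\mathbf V^S$ transfers to its algebras.

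* Lurie treated associative and commutative algebras in suitable combinatorial model categories [HA, 4.1.8.4, 4.5.4.7]. Hinich treated topological operads acting on chain complexes [Hi]. Pavlov and Scholbach treated admissible simplicial operads satisfying a symmetric flatness condition [PS, §7].
* Haugseng proved that $O$ rectifies if it is Σ-cofibrant, admissible, and takes values in a given "subcategory of flat objects" [Ha, Theorem 4.10].
* White and Yau removed admissibility for cofibrantly generated $\mathbf V$, using semi-model structures [WY2, §7.3]. They keep Σ-cofibrancy and flatness. This is the strongest general theorem for enriched operads that I know of.
* Criteria comparing the algebras over two admissible strict operads in terms of free algebras appear in [Hi], [PS, Theorem 7.5] and [Ma]; see also [Ca]. Combined with Haugseng's theorem, they give cases of Theorem B below in which model structures on algebras exist. I claim no novelty for those cases.

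### New results

**Theorem A.** *In every symmetric monoidal model category, every Σ-cofibrant coloured operad rectifies.*

There is no assumption of admissibility, flatness, cofibrant generation, smallness, properness or cofibrancy of the unit. The proof uses no model or semi-model structure on algebras.

To go beyond Σ-cofibrancy, consider the condition that free algebras are homotopically correct:

> **(★)** For every cofibrant $X\in\mathbf V^S$ and every colour $d$, the canonical map
> $$\coprod_{[c]}\big(\gamma O(c;d)\otimes(\gamma X)^{\otimes c}\big)_{hG_c}\longrightarrow\gamma\Big(\coprod_{[c]}O(c;d)\otimes_{G_c}X^{\otimes c}\Big)$$
> is an equivalence. Here $[c]$ runs over tuples of colours up to permutation.

In §3 we define *adapted* operads. Σ-cofibrant operads are always adapted. **Every** operad is adapted in chain complexes over a commutative ring, in simplicial sets, in topological spaces and in symmetric spectra.

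**Theorem B.** *For an adapted operad $O$ the following are equivalent.*

* *(a) Condition (★) holds.*
* *(b) $O$ rectifies, and $F$ preserves weak equivalences between cofibrant objects.*

*If $\mathbf V$ is combinatorial and its generating cofibrations and trivial cofibrations have cofibrant domains, these are also equivalent to:*

* *(c) $O$ rectifies, and $\mathrm{Alg}_O(\mathbf V)$ has a transferred semi-model structure.*

A *Young subgroup* $H=\prod\Sigma_{k_i}\subseteq G_c$ is the group preserving each block of a partition of the inputs into blocks of constant colour. A *sign character* of $H$ is a rank-one representation that is trivial or the sign representation on each factor.

**Theorem C.** *Let $R$ be a commutative ring and let $O$ be any coloured operad in unbounded chain complexes of $R$-modules, with the projective model structure.*

1. *Conditions (a)–(c) hold if and only if*
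$$(O(c;d)\otimes\chi)_{hH}\to(O(c;d)\otimes\chi)_H$$
*is a quasi-isomorphism for all $(c;d)$, all Young subgroups $H\subseteq G_c$ and all sign characters $\chi$ of $H$.*
2. *If $O$ has zero differential, the following are equivalent:*
   * *$O$ rectifies;*
   * *$\Phi$ is essentially surjective;*
   * *$H_i(H;O(c;d)\otimes\chi)=0$ for all $i>0$ and all $(c;d),H,\chi$ as above.*

   *If $R$ is a field, they hold if and only if every $O(c;d)$ is a projective $R[G_c]$-module.*

In §8 we give an operad covered by Theorem C that is neither Σ-cofibrant nor admissible. We also show that neither adaptedness nor the second clause of (b) can be dropped from Theorem B.

The proof has two main steps. First, attaching a cell to a strict algebra commutes, up to homotopy, with the bar resolution of the cell (Lemma 4.3). This needs no homotopy invariance of $F$. Second, a construction with countably many steps replaces the small object argument and strictifies ∞-categorical algebras directly (Lemma 5.3).

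## 2. The comparison functor

We use the following standard facts [Ci, Chapter 7], enlarging the universe when necessary.

* A map is inverted by $\gamma$ exactly when it is a weak equivalence.
* $\mathcal V$ is cocomplete. On cofibrant objects, $\gamma$ preserves coproducts, pushouts along cofibrations, and transfinite composites of cofibrations.
* If $X$ is cofibrant, every map out of $\gamma X$ is equivalent, under $\gamma X$, to the image of a cofibration out of $X$.

Write $\square$ for the pushout product. Let $\mathcal H_0$ be the class of maps $f$ such that $f\square-$ preserves cofibrations and trivial cofibrations. It contains all cofibrations and the map $\emptyset\to\mathbb 1$. It is defined by a left lifting property, so it is closed under cobase change and transfinite composition.

Call $X$ **flat** if $\emptyset\to X$ lies in $\mathcal H_0$, that is, if $X\otimes-$ is left Quillen. This is a variant of Muro's pseudo-cofibrant objects [Mu]. The flat objects form a full symmetric monoidal subcategory $\mathbf V^\flat$ containing the cofibrant objects. Fix a cofibrant replacement $q\colon I\to\mathbb 1$.

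**Lemma 2.1.** *If $X$ is flat, then $q\otimes X\colon I\otimes X\to X$ is a weak equivalence. The tensor product of $\mathbf V^\flat$ preserves weak equivalences.*

*Proof.* By the unit axiom, $I\otimes-$ is a left Quillen equivalence, and $Z\to\underline{\mathrm{Hom}}(I,Z)$ is a weak equivalence for fibrant $Z$ [Ho, Lemma 4.2.7]. Put $a=q\otimes X$. Choose fibrant replacements $r\colon I\otimes X\to Z$ and $r'\colon X\to Z'$, with a map $Z\to Z'$ extending $a$. Consider
$$I\otimes X\xrightarrow{a}X\xrightarrow{b}\underline{\mathrm{Hom}}(I,Z)\xrightarrow{e}\underline{\mathrm{Hom}}(I,Z'),$$
where $b$ is adjoint to $r$.

The composite $eb$ equals $X\to Z'\to\underline{\mathrm{Hom}}(I,Z')$, so it is a weak equivalence. The composite $ba$ has cofibrant source and is adjoint to $r\circ(I\otimes q\otimes X)$. This adjoint is a weak equivalence, because $I\otimes q$ is a weak equivalence of cofibrant objects and $X$ is flat. Hence $ba$ is a weak equivalence. By two-out-of-six, so is $a$.

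If $w$ is a weak equivalence of flat objects, it follows that $I\otimes w$ is a weak equivalence of cofibrant objects. For flat $X$, the map $I\otimes X\otimes w$ is then a weak equivalence, and hence so is $X\otimes w$. ∎

Cofibrant replacement gives $\mathbf V^\flat[W^{-1}]\simeq\mathcal V$. By [HA, 4.1.7.4], $\mathcal V$ is therefore symmetric monoidal, and so is the functor $\lambda=\gamma|_{\mathbf V^\flat}$. The tensor product of $\mathcal V$ preserves colimits in each variable, being derived from left Quillen functors.

The next lemma is of a known type; compare [NS, Theorem A.7].

**Lemma 2.2.** *The functor $\gamma$ has a lax symmetric monoidal structure extending that of $\lambda$.*

*Proof.* Let $j\colon\mathbf V^\flat\to\mathbf V$ be the inclusion. Give presheaf ∞-categories the Day convolution, and write $y$ for Yoneda embeddings. Then $y$, $j_!$ and $\lambda_!$ are symmetric monoidal, and $j^*$ is lax symmetric monoidal [HA, 4.8.1.12, 7.3.2.7]. So $\lambda_!j^*y$ is lax symmetric monoidal. It restricts to $y\lambda$ on $\mathbf V^\flat$, because $j^*j_!\simeq\mathrm{id}$.

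The counit of $j_!\dashv j^*$ gives a natural map $\lambda_!j^*y(Y)\to y\gamma Y$, namely
$$\operatorname*{colim}_{X\in\mathbf V^\flat_{/Y}}y\gamma X\longrightarrow\operatorname*{colim}_{X\in\mathbf V_{/Y}}y\gamma X .$$
By functorial cofibrant replacement, the two indexing categories have the same localization at weak equivalences. The diagrams factor through this localization, and localization functors are cofinal [Ci, 7.1.10]. So the map is an equivalence. Thus $\lambda_!j^*y$ factors through the full symmetric monoidal subcategory $\mathcal V$, with underlying functor $\gamma$. ∎

By [Ha, Theorem 2.12 and §3], an enriched ∞-operad with colours $S$ together with a right module is a functor $\mathrm{RM}_{\mathbb F,S}\to\mathcal V^\otimes$ over finite pointed sets that preserves inert maps. Algebras are the modules whose values in positive arity are initial. For an ordinary category these are the classical notions.

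Since $\gamma$ is lax symmetric monoidal and preserves the initial object, composition with $\gamma$ defines $\mathcal O$ and $\Phi$ for every $O$. On any subcategory of flat objects in the sense of [Ha], the lax structure maps of $\gamma$ are equivalences, as one sees by cofibrant replacement. Hence $\Phi$ extends Haugseng's functor.

We only need the following features of this situation.

**Definition 2.3.** A *comparison datum* for $O$ consists of:

* an ∞-category $\mathcal B$ with sifted colimits;
* a conservative functor $\mathcal U\colon\mathcal B\to\mathcal V^S$ that preserves sifted colimits and has a left adjoint $\mathcal F$;
* a functor $\Phi\colon\mathrm{Alg}_O(\mathbf V)\to\mathcal B$ with an equivalence $\mathcal U\Phi\simeq\gamma U$.

We write $\beta_X\colon\mathcal F\gamma X\to\Phi FX$ for the adjoint of $\gamma X\to\gamma UFX\simeq\mathcal U\Phi FX$.

Such a $\Phi$ inverts exactly the weak equivalences. Moreover $\mathcal B$ is cocomplete. Indeed, $\mathcal U$ is monadic [HA, 4.7.3.5], so every object is a geometric realization of free objects. Finite coproducts of free objects exist, hence so do all finite coproducts. Together with sifted colimits these give all colimits.

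By [Ha, Proposition 3.8], $\mathcal B=\mathrm{Alg}_{\mathcal O}(\mathcal V)$ gives a comparison datum, and $(\mathcal U\mathcal F\gamma X)_d$ is the source of the map in (★). The action maps of $\Phi FX$ are obtained by applying $\gamma$ to those of $FX$. Therefore $(\mathcal U\beta_X)_d$ is the map in (★). **So (★) says that $\beta_X$ is an equivalence for all cofibrant $X$.**

## 3. Adapted operads

**Definition 3.1.** Let $\mathcal H$ be a class of maps in $\mathbf V$ containing the isomorphisms and closed under cobase change and transfinite composition. Call $X$ *good* if $\emptyset\to X$ is in $\mathcal H$. We call $\mathcal H$ a *gluing class* if:

* **(G1)** $\gamma$ preserves the pushout of every span of good objects with one leg in $\mathcal H$;
* **(G2)** $\gamma$ preserves every transfinite composite of maps in $\mathcal H$ that starts at a good object.

The cofibrations of any model structure with the same weak equivalences form a gluing class. So does $\mathcal H_0$. To see this, note that $I\otimes-$ preserves colimits, takes $\mathcal H_0$ to cofibrations, and is naturally weakly equivalent to the identity on flat objects by Lemma 2.1.

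**Definition 3.2.** A *test datum* consists of colours $d,s_1,\dots,s_r$ (with $r\ge0$ and repetitions allowed), integers $k_i\geq1$, and cofibrations $f_1,\dots,f_r$ between cofibrant objects. Put
$$c=(s_1^{k_1},\dots,s_r^{k_r}),\qquad H=\prod_i\Sigma_{k_i},\qquad g=f_1^{\square k_1}\square\cdots\square f_r^{\square k_r}.$$
For $r=0$, the map $g$ is $\emptyset\to\mathbb 1$.

A map $u\colon E\to E'$ of $S$-coloured collections is *$\mathcal H$-adapted* if $(u(c;d)\square g)_H\in\mathcal H$ for all test data. A collection $E$ is $\mathcal H$-adapted if $\emptyset\to E$ is, that is, if all the maps $E(c;d)\otimes_Hg$ lie in $\mathcal H$. An operad is **adapted** if it is $\mathcal H$-adapted for some gluing class $\mathcal H$.

This is modelled on the non-acyclic half of symmetric h-monoidality [PS, §2], imposed on a single operad. It does not require any of these maps to be a weak equivalence.

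**Proposition 3.3.** *Every coloured operad is adapted in each of the following:*

1. *chain complexes over a commutative ring, with the projective model structure;*
2. *presheaves of sets with the cartesian product and a monoidal model structure whose cofibrations are the monomorphisms, for example simplicial sets;*
3. *symmetric spectra of simplicial sets, with the stable or positive stable model structure;*
4. *compactly generated weak Hausdorff spaces, with the Quillen model structure.*

*Proof.* In (1)–(3), take $\mathcal H$ to be the monomorphisms. They are the cofibrations of a model structure with the same weak equivalences; for (3) see [HSS, §5.3].

In (1), each $f_i$ is split injective on graded modules. So $g$ is $H$-equivariantly split injective on graded modules, and $O(c;d)\otimes_Hg$ is injective.

In (2) and (3), $O(c;d)\otimes g$ is a monomorphism; for (3) this is [HSS, Theorem 5.3.7]. An equivariant injection of sets induces an injection on orbits.

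In (4), take the closed Hurewicz cofibrations, for which (G1) and (G2) are classical. The map $g$ is an $H$-equivariant NDR inclusion [May, Appendix]. Hence $O(c;d)\times_Hg$ is an NDR inclusion. ∎

For a finite group $G$, call a map of $G$-objects a *projective cofibration* if it has the left lifting property against equivariant maps that are trivial fibrations in $\mathbf V$. This makes sense without a projective model structure. By adjunction, the forgetful functor and the orbit functor take projective cofibrations to cofibrations.

As in [Ha], $O$ is **Σ-cofibrant** if each unit $\mathbb 1\to O(d;d)$ is a cofibration and every other $O(c;d)$ is a projectively cofibrant $G_c$-object. More generally, call $O$ **Σ-flat** if each $O(c;d)$ is flat and $O(c;d)\otimes g$ is a projective cofibration for every $G_c$-map $g$ that is a cofibration in $\mathbf V$.

A Σ-cofibrant operad is Σ-flat. The object $O(d;d)$ is flat because $\emptyset\to\mathbb 1\to O(d;d)$ lies in $\mathcal H_0$, and its group is trivial. For the other components, lifting $O(c;d)\otimes g$ against $p$ amounts to lifting $\emptyset\to O(c;d)$ against the pullback-hom of $g$ and $p$. The latter is an equivariant trivial fibration.

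**Lemma 3.4.** *If $P$ is a projectively cofibrant $G$-object, then $(\gamma P)_{hG}\to\gamma(P_G)$ is an equivalence.*

*Proof.* Let $Z$ be fibrant, with simplicial frame $Z_\bullet$ [Ho, Chapter 5]. Then $\mathrm{Hom}(C,Z_\bullet)$ models $\mathrm{Map}(\gamma C,\gamma Z)$, naturally in cofibrant $C$. The associated cotensor $K\mapsto Z^K$ takes trivial cofibrations of simplicial sets to trivial fibrations.

So the simplicial $G$-set $\mathrm{Hom}(P,Z_\bullet)$ has the extension property for every equivariant monomorphism that is an underlying weak equivalence. It is thus injectively fibrant, and its fixed points $\mathrm{Hom}(P_G,Z_\bullet)$ are its homotopy fixed points. Both $P$ and $P_G$ are cofibrant, so the Yoneda lemma gives the claim. ∎

**Proposition 3.5.** *A Σ-flat operad is $\mathcal H_0$-adapted and satisfies (★).*

*Proof.* Consider a test datum. For $r=0$ the condition is that $O(\,;d)$ is flat. For $r\ge1$ the map $g$ is a cofibration, and hence so is
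$$O(c;d)\otimes_Hg\cong\big(O(c;d)\otimes\mathrm{Ind}_H^{G_c}g\big)_{G_c}.$$
This proves adaptedness.

Let $X$ be cofibrant. For nonempty $c$, the $G_c$-object $O(c;d)\otimes X^{\otimes c}$ is projectively cofibrant, so Lemma 3.4 applies. For empty $c$ the group is trivial. Finally, $\gamma$ is symmetric monoidal on flat objects, and it preserves their coproducts by (G1) and (G2). This gives (★). ∎

## 4. Cell algebras and bar resolutions

In this section $O$ is $\mathcal H$-adapted for a fixed gluing class $\mathcal H$. We do not assume (★).

Let $F_s\colon\mathbf V\to\mathrm{Alg}_O(\mathbf V)$ be left adjoint to $A\mapsto A_s$. A *cell attachment* is a map
$$A\to A[Y]:=A\sqcup_{F_sX}F_sY,$$
where $f\colon X\to Y$ is any cofibration between cofibrant objects and $X\to A_s$ is any map. A *cell map* is a transfinite composite of cell attachments. An algebra $A$ is a *cell algebra* if $F\emptyset\to A$ is a cell map.

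Cell maps are closed under cobase change and transfinite composition. Well-ordering $S$ shows that $F$ takes cofibrations between cofibrant objects of $\mathbf V^S$ to cell maps.

We use the following standard filtration, which is purely categorical. See [WY1, Propositions 4.3.17 and 5.3.2], and also [EM, §12] and [PS, §§4–5].

**Fact 4.1.** *Each algebra $A$ has an enveloping operad $O_A$. The functor $A\mapsto O_A$ to collections preserves filtered colimits, and satisfies $O_{F\emptyset}=O$ and $O_A(\,;d)=A_d$.*

*The map $O_A(c;d)\to O_{A[Y]}(c;d)$ is the composite of a sequence $P_0\to P_1\to\cdots$ of $G_c$-objects, in which $P_{k-1}\to P_k$ is a cobase change of*
$$O_A(c,s^k;d)\otimes_{\Sigma_k}f^{\square k}.$$
*For fixed $X\to A_s$, these pushout squares are natural in $Y\in\mathbf V_{X/}$.*

Write $Q^b(Y)$ for the domain of $f^{\square b}$. It is the colimit of a punctured cube. Taking the colimit over the vertices with at most $m$ factors $Y$ gives a natural $\Sigma_b$-equivariant filtration
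$$X^{\otimes b}=Q^b_0\to Q^b_1\to\dots\to Q^b_{b-1}=Q^b(Y).$$
Here $Q^b_{m-1}\to Q^b_m$ is a cobase change of
$$\mathrm{Ind}_{\Sigma_{b-m}\times\Sigma_m}^{\Sigma_b}\big(X^{\otimes(b-m)}\otimes f^{\square m}\big);\tag{1}$$
see [EM, §12].

**Lemma 4.2.** *If $A$ is a cell algebra, then $O_A$ is $\mathcal H$-adapted and each $A_d$ is good. If also $A\to B$ is a cell map, then each $A_d\to B_d$ lies in $\mathcal H$.*

*Proof.* For a fixed test datum, the $H$-maps $u$ with $(u\square g)_H\in\mathcal H$ are closed under cobase change and transfinite composition. If $O_A$ is $\mathcal H$-adapted, then
$$\Big(\big(O_A(c,s^k;d)\otimes_{\Sigma_k}f^{\square k}\big)\square g\Big)_H\cong O_A(c,s^k;d)\otimes_{H\times\Sigma_k}(g\square f^{\square k})$$
lies in $\mathcal H$. By Fact 4.1, the map $O_A\to O_{A[Y]}$ is then $\mathcal H$-adapted, and hence so is $O_{A[Y]}$.

Now use transfinite induction, starting from $O_{F\emptyset}=O$. It shows that $O_A$ and $O_A\to O_B$ are $\mathcal H$-adapted for $A$ and $B$ as in the statement. The remaining assertions are the case $r=0$. ∎

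Fix a cofibrant object $X$. Let $\mathcal C_X\subseteq\mathbf V_{X/}$ be the full subcategory of cofibrations $X\to Y$. The comonad $X\sqcup-$ gives each $Y\in\mathcal C_X$ its bar resolution
$$Y_\bullet\to Y,\qquad Y_n=X\sqcup(X^{\sqcup n}\sqcup Y),$$
with $X$ included as the first summand. This is an augmented simplicial object of $\mathcal C_X$. After forgetting to $\mathbf V$ it has an extra degeneracy. Consequently **every** functor from $\mathbf V$ to an ∞-category takes it to a colimit diagram.

**Lemma 4.3.** *Let $A$ be a cell algebra and $X\to A_s$ a map. For $Y\in\mathcal C_X$ and each colour $d$, the map*
$$\operatorname*{colim}_{[n]\in\Delta^{op}}\gamma\big(A[Y_n]_d\big)\to\gamma\big(A[Y]_d\big)$$
*is an equivalence.*

*Proof.* Call a functor $T\colon\mathcal C_X\to\mathbf V$ *exact* if its values are good and $\operatorname{colim}\gamma T(Y_\bullet)\to\gamma T(Y)$ is an equivalence for every $Y$. There are two sources of exact functors.

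* (i) A functor with good values that factors through $\mathcal C_X\to\mathbf V$ is exact, by the extra degeneracy.
* (ii) A pushout of a span of exact functors with one leg objectwise in $\mathcal H$ is exact. So is a sequential colimit of exact functors along maps objectwise in $\mathcal H$. This follows from (G1), (G2) and interchange of colimits.

Put $E_n=O_A(s^n;d)$. For $a\ge0$, $b\ge1$ and a Young subgroup $K\subseteq\Sigma_a$, define
$$L_{K,b}(Y)=E_{a+b}\otimes_{K\times\Sigma_b}\big(X^{\otimes a}\otimes Q^b(Y)\big),\qquad M_{K,b}(Y)=E_{a+b}\otimes_{K\times\Sigma_b}\big(X^{\otimes a}\otimes Y^{\otimes b}\big).$$
Apply Lemma 4.2 to test data that use $\emptyset\to X$ on each block of $K$. Using $X\to Y$ on the last block shows that $L_{K,b}\to M_{K,b}$ is objectwise in $\mathcal H$. Using $\emptyset\to Y$ instead shows that $M_{K,b}$ has good values. So $M_{K,b}$ is exact by (i).

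We show that $L_{K,b}$ is exact by induction on $b$, for all $a$ and $K$ simultaneously. The constant functor with value $M_{K,b}(X)$ is exact. By (1), $L_{K,b}$ is obtained from it by successive pushouts along
$$L_{K\times\Sigma_{b-m},\,m}\to M_{K\times\Sigma_{b-m},\,m},\qquad 1\le m<b.$$
The induction hypothesis and (ii) give the claim.

Finally, apply Fact 4.1 with $c$ empty. The functor $Y\mapsto A[Y]_d$ is obtained from the constant good functor $A_d$ by successive pushouts along the maps $L_{K,k}\to M_{K,k}$ with $a=0$ and $k\geq 1$. It is exact by (ii). ∎

## 5. A recognition theorem

**Theorem 5.1.** *Let $O$ be adapted, and let $(\mathcal B,\mathcal U,\Phi)$ be a comparison datum such that $\beta_X$ is an equivalence for all cofibrant $X$. Then $\bar\Phi\colon\mathrm{Alg}_O(\mathbf V)[W^{-1}]\to\mathcal B$ is an equivalence.*

We keep these hypotheses throughout the section. They have two immediate consequences.

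* **(P1)** $\Phi F$ preserves coproducts of cofibrant objects, since there it agrees with $\mathcal F\gamma$. In particular $\Phi F\emptyset$ is initial.
* **(P2)** $\Phi$ preserves transfinite composites of cell maps starting at a cell algebra. This follows from Lemma 4.2 and (G2), because $\mathcal U$ is conservative and preserves filtered colimits.

**Proposition 5.2.** *If $A\to B$ is a cell map between cell algebras and $A\to C$ is any map to a cell algebra, then $\Phi$ preserves the pushout $B\sqcup_AC$.*

*Proof.* Call a cell algebra $A$ *regular* if $\Phi A\sqcup\Phi FZ\to\Phi(A\sqcup FZ)$ is an equivalence for all cofibrant $Z\in\mathbf V^S$.

*Step 1: if $A$ is regular, then $\Phi$ preserves the pushout defining any cell attachment to $A$.* Fix $X\to A_s$ and consider the map
$$\theta_Y\colon\Phi A\sqcup_{\Phi F_sX}\Phi F_sY\longrightarrow\Phi(A[Y]),$$
which is natural in $Y\in\mathcal C_X$. If $Y=X\sqcup Z$ with $Z$ cofibrant, then $\theta_Y$ is an equivalence by (P1) and regularity. So for arbitrary $Y$, every $\theta_{Y_n}$ is an equivalence.

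Both sides of $\theta$ take $Y_\bullet\to Y$ to a colimit diagram. For the source, this holds because $\Phi F_s$ is defined on $\mathbf V$ and $\Delta^{op}$ is weakly contractible. For the target, it follows from Lemma 4.3, because $\mathcal U$ is conservative and preserves geometric realizations. Hence $\theta_Y$ is an equivalence.

*Step 2: every cell algebra is regular.* The initial algebra is regular by (P1). Also by (P1), if $A$ is regular and $Z$ is cofibrant, then $A\sqcup FZ$ is regular. Let $A$ be regular and consider
$$\begin{array}{ccccc}F_sX&\to&A&\to&A\sqcup FZ\\ \downarrow&&\downarrow&&\downarrow\\ F_sY&\to&A[Y]&\to&A[Y]\sqcup FZ.\end{array}$$
By Step 1, $\Phi$ takes the left square and the outer rectangle to pushouts. So it takes the right square to a pushout. Since $A$ is regular, it follows that $A[Y]$ is regular. At limit stages, apply (P2) to the sequences $A_\alpha$ and $A_\alpha\sqcup FZ$.

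*Step 3: the general case.* If $B=A[Y]$, then $B\sqcup_AC=C[Y]$. The claim follows from Steps 1 and 2 and the pasting law for pushouts. For a general cell map, use transfinite induction and (P2). ∎

The next construction iterates a version of the free extensions of [BM].

**Lemma 5.3.** *Let $A$ be a cell algebra.*

1. *Every map of strict algebras $A\to B$ factors, functorially, as a cell map followed by a weak equivalence.*
2. *For every map $h_0\colon\Phi A\to B$ in $\mathcal B$, there is a cell map $A\to A_\infty$ such that $h_0$ extends to an equivalence $\Phi A_\infty\to B$.*

*Proof.* In both cases we put $A_0=A$ and let $X_n\to UA_n$ be the functorial cofibrant replacement. We will choose cofibrations $X_n\to Y_n$ and set
$$A_{n+1}=A_n\sqcup_{FX_n}FY_n,\qquad A_\infty=\operatorname{colim}_nA_n .$$

*Claim.* Let $h\colon\Phi A_\infty\to B'$ be a map in $\mathcal B$ such that every composite $\gamma Y_n\to\gamma UA_\infty\to\mathcal UB'$ is an equivalence. Then $h$ is an equivalence.

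To see this, use $\mathcal Uh$ to regard all the objects $\gamma X_n$, $\gamma Y_n$ and $\gamma UA_n$ as objects of $(\mathcal V^S)_{/\mathcal UB'}$. There each $\gamma Y_n$ is terminal. Since $\gamma X_n\to\gamma UA_n$ is an equivalence, the map $\gamma UA_n\to\gamma UA_{n+1}$ factors through $\gamma Y_n$ in this slice. We obtain a sequence
$$\gamma UA_0\to\gamma Y_0\to\gamma UA_1\to\gamma Y_1\to\cdots.$$
It has a cofinal subsequence of terminal objects, so its colimit is terminal. By (P2) the colimit is $\gamma UA_\infty$. Thus $\mathcal Uh$ is an equivalence, and so is $h$. This proves the claim.

For (1), suppose $A_n\to B$ is given. Factor $X_n\to UA_n\to UB$ functorially as a cofibration $X_n\to Y_n$ followed by a weak equivalence. This determines $A_{n+1}\to B$. Apply the claim to the image under $\Phi$ of $A_\infty\to B$.

For (2), suppose $h_n\colon\Phi A_n\to B$ is given. Represent $\gamma X_n\to\mathcal U\Phi A_n\to\mathcal UB$ by a cofibration $X_n\to Y_n$ and an equivalence $e_n\colon\gamma Y_n\to\mathcal UB$ under $\gamma X_n$. By Proposition 5.2 and the hypothesis on $\beta$,
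$$\Phi A_{n+1}\simeq\Phi A_n\sqcup_{\mathcal F\gamma X_n}\mathcal F\gamma Y_n .$$
So $h_n$ and the adjoint of $e_n$ define an extension $h_{n+1}$ of $h_n$. By (P2), the $h_n$ assemble to a map $h\colon\Phi A_\infty\to B$. Its underlying map restricts to $e_n$ on $\gamma Y_n$, so the claim applies. ∎

*Proof of Theorem 5.1.* Let $\mathrm{Cell}$ be the full subcategory of cell algebras, and put $\mathcal A=\mathrm{Cell}[W^{-1}]$. Lemma 5.3(1), applied to $F\emptyset\to B$, gives a functorial cell replacement. Hence $\mathcal A\simeq\mathrm{Alg}_O(\mathbf V)[W^{-1}]$.

With the cell maps as cofibrations, $\mathrm{Cell}$ is a category of cofibrant objects in the sense of Brown [Br]. Factorizations exist by Lemma 5.3(1). Trivial cofibrations are stable under pushout by Proposition 5.2, because $\Phi$ inverts exactly the weak equivalences. The other axioms are immediate.

We use two facts about a category of cofibrant objects [Br, Theorem 1; Ci, §7.5]:

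* Every morphism of its localization has the form $w^{-1}f$, with $w$ a weak equivalence.
* Its localization has finite colimits. A functor to a finitely cocomplete ∞-category that inverts weak equivalences, and preserves the initial object and pushouts along cofibrations, induces a functor preserving finite colimits.

It follows that $\bar\Phi\colon\mathcal A\to\mathcal B$ is conservative and preserves finite colimits. It is essentially surjective by Lemma 5.3(2) with $A=F\emptyset$.

Full faithfulness now follows by the approximation argument of Waldhausen and Cisinski [Ci, §7.6], which we spell out. Given $b\leftarrow a\to z$ in $\mathcal A$, we claim that
$$\mathrm{Map}_{a/}(b,z)\to\mathrm{Map}_{\bar\Phi a/}(\bar\Phi b,\bar\Phi z)\tag{2}$$
is surjective on $\pi_0$. A point $v$ of the target gives a map $(v,\mathrm{id})\colon\bar\Phi(b\sqcup_az)\to\bar\Phi z$. By Lemma 5.3(2), this extends along some $b\sqcup_az\to z'$ to an equivalence $\bar\Phi z'\to\bar\Phi z$. By conservativity, $z\to z'$ is an equivalence. The composite $b\to z'\simeq z$ is then a map under $a$ lifting $v$.

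Apply this to the maps $a=S^{n-1}\otimes b\to b$ for $n\geq0$, with $S^{-1}=\emptyset$. These tensors are finite colimits, so $\bar\Phi$ preserves them. Surjectivity of (2) says that, for every map $S^{n-1}\to\mathrm{Map}(b,z)$, each extension of its image over the $n$-disc lifts up to homotopy relative to the boundary. Therefore $\mathrm{Map}(b,z)\to\mathrm{Map}(\bar\Phi b,\bar\Phi z)$ is an equivalence. ∎

## 6. Proofs of Theorems A and B

*Proof of Theorem A.* By Proposition 3.5 and Theorem 5.1, every Σ-flat operad rectifies. Σ-cofibrant operads are Σ-flat. ∎

Theorem 5.1 applies equally to Lurie's algebras.

**Corollary 6.1.** *Let $P$ be a coloured operad in sets such that $G_c$ acts freely on each $P(c;d)$. For every symmetric monoidal model category $\mathbf V$,*
$$\mathrm{Alg}_P(\mathbf V)[W^{-1}]\simeq\mathrm{Alg}_{N(P)}(\mathcal V),$$
*where the right side is defined as in [HA]. In particular, strict monoids in $\mathbf V$ always model associative algebras in $\mathcal V$.*

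*Proof.* The operad $P\cdot\mathbb 1$ is Σ-flat, because its components are coproducts of copies of $G_c\cdot\mathbb 1$. Composition with $\gamma$ gives a comparison datum with $\mathcal B=\mathrm{Alg}_{N(P)}(\mathcal V)$, by [HA, 3.1.3.5, 3.2.2.6, 3.2.3.1]. The free algebra formula of [HA, §3.1.3] identifies $\mathcal U\beta_X$ with the map in (★). Apply Proposition 3.5 and Theorem 5.1. ∎

By a *semi-model structure* we mean the usual weakening of the model category axioms. Factorization as a trivial cofibration followed by a fibration, and lifting of trivial cofibrations against fibrations, are required only when the domain is cofibrant. It is *transferred* if its weak equivalences and fibrations are defined colourwise.

*Proof of Theorem B.* (a)⇒(b). The operad rectifies by Theorem 5.1. On cofibrant objects $\Phi F\simeq\mathcal F\gamma$, so $F$ preserves weak equivalences between them.

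(b)⇒(a). The functor $U$ preserves all weak equivalences, and $F$ preserves those between cofibrant objects. So $F\dashv U$ is a deformable adjunction, and it induces an adjunction of homotopy categories [DHKS]. At a cofibrant $X$, the derived unit is the class of $X\to UFX$. Since $\bar\Phi$ is an equivalence, $\Phi FX$ with this unit has the universal property of $\mathcal F\gamma X$ in the homotopy category of $\mathrm{Alg}_{\mathcal O}(\mathcal V)$. Hence $\beta_X$ is an equivalence.

(c)⇒(b). Let $j$ be a trivial cofibration between cofibrant objects. Then $Fj$ has cofibrant domain and lifts against fibrations, so it is a weak equivalence by the retract argument. Now apply Ken Brown's lemma.

(a)⇒(c). The category of algebras is locally presentable. So the small object argument applies to the images under the $F_s$ of the two generating sets. In particular, cofibrant algebras are retracts of cell algebras.

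Let $A\to B$ be a transfinite composite of cobase changes of maps $F_sj$, with $j$ a generating trivial cofibration. It remains to show that $A\to B$ is a weak equivalence when $A$ is cofibrant. This gives the restricted factorization axiom, and the restricted lifting axiom then follows by the retract argument.

If $A$ is a cell algebra, the assertion follows from Proposition 5.2 and (P2), because each $\Phi F_sj$ is an equivalence. If $A$ is a retract of a cell algebra $A'$, then $A\to B$ is a retract of $A'\to A'\sqcup_AB$. ∎

## 7. Proof of Theorem C

Every dg operad is adapted by Proposition 3.3, and all three parts of Theorem B apply.

*Proof of (1).* Fix $(c;d)$ and put $G=G_c$. Let $E\to R$ be a free $R[G]$-resolution, and let $N$ be the cone of $E\otimes O(c;d)\to O(c;d)$. Tensoring with a cofibrant complex preserves quasi-isomorphisms, and homology commutes with direct sums. So (★) says that
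$$(N\otimes X^{\otimes c})_G\tag{3}$$
is acyclic for all $(c;d)$ and all cofibrant $X$. The condition in (1) says that all the complexes $(N\otimes\chi)_H$ are acyclic.

Suppose each $X_s$ has a homogeneous basis. Decompose the induced basis of $X^{\otimes c}$ into $G$-orbits, up to sign. This shows that in each degree $X^{\otimes c}$ is a direct sum of modules $\mathrm{Ind}_H^G\chi$. The blocks of $H$ are the sets of positions carrying the same basis element, and $\chi$ is the sign representation on the blocks whose basis element has odd degree. Every pair $(H,\chi)$ occurs for some $X$ with zero differential, and such an $X$ is cofibrant. Since
$$(N\otimes\mathrm{Ind}_H^G\chi)_G\cong(N\otimes\chi)_H,$$
the condition in (1) is necessary.

Conversely, assume the condition. If each $X_s$ is a bounded complex of free modules, filtering $X^{\otimes c}$ by degree gives a finite filtration of (3) with acyclic quotients. Every cofibrant complex is a retract of a filtered colimit of such complexes. The functor (3) preserves filtered colimits in $X$, so it takes acyclic values on all cofibrant $X$. ∎

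**Lemma 7.1.** *If every object of $\mathbf V$ is fibrant and $\Phi$ is essentially surjective, then $\beta_X$ has a left inverse for each cofibrant $X$.*

*Proof.* Choose an equivalence $e\colon\mathcal F\gamma X\to\Phi B$. Its adjoint $\gamma X\to\gamma UB$ is represented by a map $X\to UB$, because $X$ is cofibrant and $UB$ is fibrant. Let $t\colon FX\to B$ be the corresponding map of algebras. Then $\Phi(t)\beta_X$ and $e$ have homotopic adjoints, so they are homotopic. ∎

**Lemma 7.2.** *Let $k$ be a field, $G$ a finite product of symmetric groups, and $M$ a $k[G]$-module. If $H_i(H;M)=0$ for all $i>0$ and all Young subgroups $H$, then $M$ is projective.*

*Proof.* The $k[\Sigma_n]$-module $T=(k^n)^{\otimes n}$ is a sum of permutation modules $k[\Sigma_n/H]$ with $H$ a Young subgroup. It has the regular representation as a summand. Its endomorphism ring $\Lambda$ is a Schur algebra, and so has finite global dimension [Do; To].

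Because $k[\Sigma_n]$ is a summand of $T$, the $\Lambda$-module $T$ is projective, and $\mathrm{Hom}_{\Sigma_n}(T,L)\otimes_\Lambda T\cong L$ for every $k[\Sigma_n]$-module $L$. For finite-dimensional $L$, apply $-\otimes_\Lambda T$ to a finite projective resolution of $\mathrm{Hom}_{\Sigma_n}(T,L)$. This gives a finite resolution of $L$ by summands of sums of copies of $T$.

Every field is a splitting field for symmetric groups. So each simple $k[G]$-module $L$ is an external tensor product of simple modules for the factors. Tensoring the resolutions above gives a finite resolution of $L$ by summands of sums of modules $k[G/H]$, with $H$ a Young subgroup.

Since $\mathrm{Tor}_i^{k[G]}(M,k[G/H])=H_i(H;M)$, we get $\mathrm{Tor}_i^{k[G]}(M,L)=0$ for all simple $L$ and all large $i$. The minimal projective resolution of $M$ is therefore finite. As $k[G]$ is a finite-dimensional self-injective algebra, $M$ is projective. ∎

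*Proof of (2).* If $O$ has zero differential, the map in (1) induces on homology the projection
$$\bigoplus_{i\geq0}H_i(H;O(c;d)\otimes\chi)[i]\longrightarrow H_0(H;O(c;d)\otimes\chi).$$
If the higher groups vanish, then $O$ rectifies by (1). If $O$ rectifies, then $\Phi$ is essentially surjective.

If $\Phi$ is essentially surjective, then $\mathcal U\beta_X$ is injective on homology for all cofibrant $X$, by Lemma 7.1. The proof of (1) shows that each of the projections above occurs, up to shift, as a direct summand of such a map. So the higher groups vanish.

Over a field, projectivity implies this vanishing, and the converse is Lemma 7.2. ∎

For example, in characteristic $p$ the dimension of a finite-dimensional projective $k[\Sigma_n]$-module is divisible by $p$ when $n\ge p$. The spaces $\mathrm{Com}(p)$, $\mathrm{Lie}(p)$ and $\mathrm{PreLie}(p+1)$ have dimensions $1$, $(p-1)!$ and $(p+1)^p$. So each of these operads has an ∞-categorical algebra that is not equivalent to any strict one. For $\mathrm{Com}$ this is classical.

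## 8. Scope and sharpness

Let $\mathbb D$ be the contractible complex $R\xrightarrow{\,1\,}R$ in degrees $1$ and $0$, and write $\mathrm{Sym}^2X=(X\otimes X)_{\Sigma_2}$. Over $\mathbb F_2$, the complex $\mathrm{Sym}^2\mathbb D$ has dimension 3, so it is not acyclic.

**Example 8.1: rectification with neither Σ-cofibrancy nor admissibility.** Take $R=\mathbb Z$. Let $O$ be the operad with colours $a,x,y$ whose algebras consist of a complex $A$ with an involution, complexes $X$ and $Y$, and a map
$$\mathbb F_2\otimes(A\otimes X\otimes X)_{\Sigma_2}\to Y.$$
Here $\Sigma_2$ acts by the involution on $A$ and swaps the two copies of $X$.

Up to reordering inputs, the only nonzero component with nontrivial $G_c$ is $O(a,x,x;y)=\mathbb F_2[\Sigma_2]$. It is induced from the trivial group, so $O$ rectifies by Theorem C. It has torsion, so $O$ is not Σ-cofibrant.

Give $\mathbb Z$ the trivial involution. The coproduct of $(\mathbb Z,0,0)$ with $F_x\mathbb D$ has $y$-component $\mathbb F_2\otimes\mathrm{Sym}^2\mathbb D$. So a cobase change of $F_x(0\to\mathbb D)$ fails to be a weak equivalence, and $O$ is not admissible.

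**Example 8.2: the second clause of Theorem B(b) is needed.** Take $R=\mathbb F_2$. Let $O$ have colours $x,y$, with $O(x,x;y)=\mathbb D\otimes\mathbb D$ carrying the swap action, and no other operations except units. An algebra is a triple $(X,Y,\mu)$ with $\mu\colon\mathrm{Sym}^2(\mathbb D\otimes X)\to Y$.

Since $\mathbb D\otimes\mathbb D$ is acyclic, the monad $\mathcal U\mathcal F$ is the identity, and $\mathcal U$ is an equivalence. The strict forgetful functor has the section $(X,Y)\mapsto(X,Y,0)$. Let $J$ be the cellular chain complex of an interval, and let $h\colon\mathbb D\otimes J\to\mathbb D$ be a homotopy from the identity to zero. The two ends of $J$ give natural weak equivalences
$$(X,Y,\mu)\to\big(J\otimes X,\ Y,\ \mu\circ\mathrm{Sym}^2(h\otimes X)\big)\leftarrow(X,Y,0).$$
So $U$ induces an equivalence of localizations, and $O$ rectifies.

However, (★) fails, because $F(\mathbb F_2,0)_y=\mathrm{Sym}^2\mathbb D$ is not acyclic. So for operads with nonzero differential, rectification alone does not force the criterion of Theorem C(1).

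**Example 8.3: adaptedness is needed.** Let $\mathbf V=\mathrm{Set}\times\mathrm{Ab}$, with the closed symmetric monoidal structure
$$(K,M)\otimes(L,N)=(K\times L,\ N^{\oplus K}\oplus M^{\oplus L}).$$
Fix a prime $p$, and write $M[n]$ for the $n$-torsion of $M$. The full subcategory $\mathbf V_0=\mathrm{Set}\times\mathrm{Vect}_{\mathbb F_p}$ contains the unit and is closed under tensor products and colimits. It is coreflective, and its coreflector $\Gamma(K,M)=(K,M[p])$ is strong monoidal.

Let $W$ be the class of maps inverted by $\Gamma$. These are the maps right orthogonal to $\emptyset\to(*,0)$ and $\emptyset\to(\emptyset,\mathbb Z/p)$. So $W$ is the right class of a factorization system. The left class is generated by these two maps and their codiagonals, and it contains every map of $\mathbf V_0$.

Take the left class as cofibrations and all maps as fibrations. This is a model structure whose trivial cofibrations are the isomorphisms. It is monoidal, because the unit is cofibrant and pushout products of generators are maps in $\mathbf V_0$. Its localization functor is $\Gamma\colon\mathbf V\to\mathbf V_0$.

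Let $O$ be concentrated in arity one, where it is the free monoid $(*,\mathbb Z/p^2)$ on $(\emptyset,\mathbb Z/p^2)$. Condition (★) holds because $\Gamma$ is strong monoidal. An algebra is a triple $(K,M,e)$ with $e\colon K\to M[p^2]$ a function, and
$$\Phi(K,M,e)=(K,M[p],pe).$$
The algebras $(*,\mathbb Z/p,0)$ and $(*,\mathbb Z/p,1)$ have the same image under $\Phi$.

The functor $(K,M,e)\mapsto e^{-1}(0)$ inverts weak equivalences, because a homomorphism that is injective on $M[p]$ is injective on $M[p^2]$. It distinguishes these two algebras, so they are not equivalent in the localization. Thus $O$ satisfies (★) but does not rectify.
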